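\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{leftmargin=25pt,label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathfrak k}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathscr L}
\newcommand{\DD}{\mathscr D}
\newcommand{\YM}{\mathscr S}
\newcommand{\dd}{\mathrm d}
\newcommand{\dn}{\mathrm d^{\nabla}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

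\title{The multiplicative Yang--Mills equations from Cartan calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Grad's characterization of the critical points of the multiplicative Yang--Mills action on a Lie algebroid. The axioms of an IM connection, evaluated on a section of the bundle of ideals, are two Cartan-type formulas for the exterior covariant derivative. These formulas replace the Weil complex, its horizontal projection, and the general theory of affine deformations.
\end{abstract}

\maketitle

\section{Introduction}

On a principal bundle, the Yang--Mills equation is derived in two steps: one computes how the curvature responds when a 1-form is added to the connection, and one integrates by parts. Both steps take place on the Atiyah algebroid \cite{AB}. In his thesis \cite{G1}, Grad replaced this algebroid by an arbitrary Lie algebroid $A\Rightarrow M$ with a bundle of ideals $\kk$, and principal connections by the infinitesimal multiplicative (IM) connections of Fernandes and M\u{a}rcu\c{t} \cite{FM}. A field is now an IM connection $\omega$ together with a \emph{curving}, that is, a form $F\in\Omega^2(M;\kk)$ whose coboundary $\delta^0F$ is the curvature $\Omega^\omega$. The action is $\|F\|^2+\mu\|G\|^2$, where $G=\dn F$ and $\nabla$ is the linear connection on $\kk$ determined by $\omega$. The central result of the thesis is the following; all terms are defined below.

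\begin{theorem*}[{\cite[\S5.3.3]{G1}}]
Let $M$ be closed, oriented and Riemannian, let $\mu\neq0$, and suppose $\nabla$ is compatible with a given $\mathrm{ad}$-invariant metric on $\kk$. Then
\begin{align*}
(\omega,F)\text{ is longitudinally critical}\quad&\iff\quad \dn{\star F}=0,\\
(\omega,F)\text{ is transversally critical and adapted}\quad&\iff\quad \dn{\star G}=\tfrac1\mu\,{\star F}.
\end{align*}
\end{theorem*}

The work lies in the first of the two steps. Fields are constrained by the nonlinear equation $\Omega^\omega=\delta^0F$, and the variations must be shown to respect it. What is needed is the identity
\begin{equation}\label{eq:main}
\Omega^{\omega+\delta^0\gamma}=\Omega^\omega+\delta^0\big(\dn\gamma-\tfrac12[\gamma,\gamma]\big),\qquad \gamma\in\Omega^1(M;\kk).
\end{equation}
In \cite{G1}, and in the companion paper \cite{G2}, it is reached through three results:
\begin{itemize}
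\item The horizontal exterior covariant derivative is a cochain map of Weil complexes. This rests on a commutator formula, on the coupling equations of \cite{FM}, and on a horizontal projection of Weil cochains derived using VB-algebroids. Only the lowest level of the result is used for \eqref{eq:main}.
\item The curvature has a second-order expansion along every horizontal IM form.
\item The quadratic term of this expansion sends coboundaries to coboundaries.
\end{itemize}

We use none of the three. When $\delta^0\gamma$ is added to $\omega$, two error terms appear: one because $\dn$ does not commute with $\delta^0$, and one because $\nabla$ itself changes. The two Cartan-type formulas of Lemma \ref{lem:cartan} show that they cancel, and this proves \eqref{eq:main}. The theorem then follows from a single first variation.

Section \ref{sec:background} contains the definitions, \S\ref{sec:deformations} proves \eqref{eq:main}, and \S\ref{sec:action} proves the theorem. We state it there in a form that also covers the pseudo-Riemannian version announced in the introduction of Grad's later paper \cite{G3}. The only outside inputs are the Cartan calculus of ordinary forms and Stokes' theorem. Earlier work is discussed in \S\ref{sec:related}.

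\section{Background}\label{sec:background}

\subsection{Forms with values in a bundle of ideals}
Let $A\Rightarrow M$ be a Lie algebroid with anchor $\rho$. A \emph{bundle of ideals} is a vector subbundle $\kk\subset\ker\rho$ with $[\Gamma(A),\Gamma(\kk)]\subset\Gamma(\kk)$. Throughout, $\alpha,\alpha'\in\Gamma(A)$, $\xi,\xi'\in\Gamma(\kk)$, $f\in C^\infty(M)$ and $a,a'\in\Omega^\bullet(M)$. On $\Omega^\bullet(M;\kk)$ we have a bracket, Lie derivatives and contractions:
\begin{gather*}
[a\otimes\xi,a'\otimes\xi']=(a\wedge a')\otimes[\xi,\xi'],\\
\LL_\alpha(a\otimes\xi)=\LL_{\rho(\alpha)}a\otimes\xi+a\otimes[\alpha,\xi],\qquad
\iota_\alpha(a\otimes\xi)=\iota_{\rho(\alpha)}a\otimes\xi.
\end{gather*}
The bracket of two forms is symmetric if both have odd degree, and antisymmetric otherwise. Since $\rho(\xi)=0$, we have $\LL_\xi=[\xi,\cdot\,]$ and $\iota_\xi=0$. The usual Cartan calculus and the Jacobi and Leibniz identities of $A$, applied to simple tensors, give
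\begin{equation}\label{eq:calculus}
\LL_{f\alpha}=f\LL_\alpha+\dd f\wedge\iota_\alpha,\qquad
\LL_{[\alpha,\alpha']}=\LL_\alpha\LL_{\alpha'}-\LL_{\alpha'}\LL_\alpha,\qquad
\iota_{[\alpha,\alpha']}=\LL_\alpha\iota_{\alpha'}-\iota_{\alpha'}\LL_\alpha.
\end{equation}
They also show that $\LL_\alpha$ and $\iota_\alpha$ are graded derivations of the bracket. For a 1-form $\gamma$, this means
\begin{equation}\label{eq:square}
\tfrac12\LL_\alpha[\gamma,\gamma]=[\gamma,\LL_\alpha\gamma],\qquad
\tfrac12\iota_\alpha[\gamma,\gamma]=-[\gamma,\iota_\alpha\gamma].
\end{equation}
The \emph{coboundary} of $\theta\in\Omega^k(M;\kk)$ is the map $\delta^0\theta\colon\alpha\mapsto(\LL_\alpha\theta,\iota_\alpha\theta)$. We call $\theta$ \emph{invariant} if $\delta^0\theta=0$, and write $\Omega^k_\inv(M;\kk)$ for the space of such forms.

\subsection{IM connections and their curvings}

\begin{definition}[\cite{FM}]\label{def:im}
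An \emph{IM connection} $\omega=(\CC,v)$ consists of a bundle map $v\colon A\to\kk$ with $v|_\kk=\mathrm{id}_\kk$ and an $\mathbb R$-linear map $\CC\colon\Gamma(A)\to\Omega^1(M;\kk)$, such that
\begin{align}
\CC(f\alpha)&=f\,\CC\alpha+\dd f\otimes v\alpha,\tag{C.0}\label{c0}\\
\CC[\alpha,\alpha']&=\LL_\alpha\CC\alpha'-\LL_{\alpha'}\CC\alpha,\tag{C.1}\label{c1}\\
v[\alpha,\alpha']&=\LL_\alpha v\alpha'-\iota_{\alpha'}\CC\alpha.\tag{C.2}\label{c2}
\end{align}
By \eqref{c0}, $\nabla=\CC|_\kk$ is a linear connection on $\kk$. The \emph{curvature} of $\omega$ is the map
\begin{equation}\label{eq:curvature}
\Omega^\omega\colon\alpha\mapsto\big(\dn\CC\alpha,\ \CC\alpha-\dn v\alpha\big).
\end{equation}
A \emph{curving} of $\omega$ is a form $F\in\Omega^2(M;\kk)$ with $\delta^0F=\Omega^\omega$, and $G=\dn F$ is its \emph{curvature 3-form}. The set of all such pairs $(\omega,F)$ is denoted by $\DD(A;\kk)$.
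\end{definition}

\begin{remark}
Formula \eqref{eq:curvature} is the curvature of \cite{FM} and \cite{G1}. Indeed, put $s(\alpha)=\CC\alpha-\dn v\alpha$. The definition in \cite[\S\S4.3.3--4.3.4]{G1}, written out, assigns to $\alpha$ the two forms
\[
(X,Y)\mapsto(\dn\CC\alpha)(X,Y)-s\big(\CC\alpha(X)\big)(Y)+s\big(\CC\alpha(Y)\big)(X)
\qquad\text{and}\qquad s(\alpha-v\alpha).
\]
As $s$ vanishes on $\Gamma(\kk)$, these are $\dn\CC\alpha$ and $s(\alpha)$.
\end{remark}

If $F$ is a curving, the first component of $\Omega^\omega(\xi)=\delta^0F(\xi)$ says that $\dn\nabla\xi=[\xi,F]$. Wedging with scalar forms, we obtain
\begin{equation}\label{eq:dsquare}
\dn\dn\theta=[\theta,F]\qquad\text{for all }\theta\in\Omega^\bullet(M;\kk).
\end{equation}

\section{Affine deformations of IM connections}\label{sec:deformations}

In this section, we compute the effect of adding a coboundary to an IM connection.

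\begin{proposition}\label{prop:deformation}
Let $\omega=(\CC,v)$ be an IM connection and let $\gamma\in\Omega^1(M;\kk)$. Then $\omega+\delta^0\gamma$ is an IM connection, its exterior covariant derivative is $\dn-[\gamma,\cdot\,]$, and its curvature is given by \eqref{eq:main}.
\end{proposition}

The proof rests on reading \eqref{c1} and \eqref{c2} as commutation rules for $\dn$.

\begin{lemma}\label{lem:cartan}
For any IM connection $(\CC,v)$, the following identities hold on $\Omega^\bullet(M;\kk)$:
\begin{align}
\dn\LL_\alpha-\LL_\alpha\dn&=[\CC\alpha,\cdot\,],\label{eq:dL}\\
\dn\iota_\alpha+\iota_\alpha\dn&=\LL_\alpha-[v\alpha,\cdot\,].\label{eq:di}
\end{align}
\end{lemma}

\begin{proof}
The section $[\alpha,\xi]$ lies in $\Gamma(\kk)$, where $\CC=\nabla$ and $v=\mathrm{id}$. So \eqref{c1} for the pair $(\alpha,\xi)$ and \eqref{c2} for the pair $(\xi,\alpha)$ read
\[
\nabla[\alpha,\xi]=\LL_\alpha\nabla\xi-[\xi,\CC\alpha],\qquad
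[\xi,\alpha]=[\xi,v\alpha]-\iota_\alpha\nabla\xi.
\]
These are \eqref{eq:dL} and \eqref{eq:di} applied to $\xi$. The identities extend to $a\otimes\xi$ by the Leibniz rule, since $\dd\LL_Xa=\LL_X\dd a$ and $\dd\iota_Xa+\iota_X\dd a=\LL_Xa$ for $X=\rho(\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deformation}]
Write $\omega+\delta^0\gamma=(\tilde\CC,\tilde v)$, so that $\tilde\CC\alpha=\CC\alpha+\LL_\alpha\gamma$ and $\tilde v\alpha=v\alpha+\iota_\alpha\gamma$. Conditions \eqref{c0}--\eqref{c2} are linear, and for $\delta^0\gamma$ they are the three identities \eqref{eq:calculus} applied to $\gamma$. Moreover, $\tilde v\xi=\xi$ and $\tilde\CC\xi=\nabla\xi-[\gamma,\xi]$. Hence $(\tilde\CC,\tilde v)$ is an IM connection, with exterior covariant derivative $\tilde\dd=\dn-[\gamma,\cdot\,]$.

The two components of the curvature \eqref{eq:curvature} change by
\begin{align*}
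\tilde\dd\tilde\CC\alpha-\dn\CC\alpha
&=\big(\dn\LL_\alpha\gamma-[\gamma,\CC\alpha]\big)-[\gamma,\LL_\alpha\gamma],\\
(\tilde\CC\alpha-\tilde\dd\tilde v\alpha)-(\CC\alpha-\dn v\alpha)
&=\big(\LL_\alpha\gamma-\dn\iota_\alpha\gamma+[\gamma,v\alpha]\big)+[\gamma,\iota_\alpha\gamma].
\end{align*}
Since $[\gamma,\CC\alpha]=[\CC\alpha,\gamma]$ and $[\gamma,v\alpha]=-[v\alpha,\gamma]$, Lemma \ref{lem:cartan} identifies the terms in large parentheses as $\LL_\alpha\dn\gamma$ and $\iota_\alpha\dn\gamma$. By \eqref{eq:square}, the remaining terms are $-\frac12\LL_\alpha[\gamma,\gamma]$ and $-\frac12\iota_\alpha[\gamma,\gamma]$. This is \eqref{eq:main}.
\end{proof}

\begin{corollary}\label{cor:curvings}
If $F$ is a curving of $\omega$, then the curvings of $\omega+\delta^0\gamma$ are exactly the forms $F^\gamma+\beta$, where $F^\gamma=F+\dn\gamma-\frac12[\gamma,\gamma]$ and $\beta\in\Omega^2_\inv(M;\kk)$.
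\end{corollary}

\begin{proof}
By \eqref{eq:main}, $F^\gamma$ is a curving, and curvings are unique up to $\ker\delta^0$.
\end{proof}

\section{Multiplicative Yang--Mills action}\label{sec:action}

We now assume that $M$ is closed, oriented and pseudo-Riemannian, and fix a bundle metric on $\kk$, not necessarily definite or $\mathrm{ad}$-invariant. These data define a symmetric pairing
\[
\ip\theta\eta=\int_M\langle\theta,\eta\rangle\,\mathrm{vol}_M=\int_M\langle\theta\wedge{\star\eta}\rangle
\]
on $\Omega^k(M;\kk)$. It is nondegenerate, since it is so pointwise and forms can be multiplied by bump functions.

Let $\nabla'$ be the connection defined by $\dd\langle\xi,\xi'\rangle=\langle\nabla\xi,\xi'\rangle+\langle\xi,\nabla'\xi'\rangle$. Thus $\nabla'=\nabla$ exactly when $\nabla$ is compatible with the metric. If $\theta$ and $\eta$ have degrees $k-1$ and $k$, Stokes' theorem applied to $\langle\theta\wedge{\star\eta}\rangle$ gives
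\begin{equation}\label{eq:adjoint}
\ip{\dn\theta}{\eta}=\ip{\theta}{\delta^\nabla\eta},\qquad\text{where}\quad
\delta^\nabla\eta=(-1)^k\,{\star^{-1}}\dd^{\nabla'}{\star\eta}.
\end{equation}

\begin{definition}[{\cite[\S\S5.3.3--5.3.4]{G1}}]
For a fixed $\mu\in\mathbb R$, the \emph{multiplicative Yang--Mills action} is
\[
\YM\colon\DD(A;\kk)\to\mathbb R,\qquad\YM(\omega,F)=\ip FF+\mu\ip GG.
\]
Its variation at $(\omega,F)$ in the direction of $\gamma\in\Omega^1(M;\kk)$ and $\beta\in\Omega^2_\inv(M;\kk)$ is
\[
\YM'(\gamma,\beta)=\frac{d}{d\lambda}\Big|_{\lambda=0}\YM\big(\omega+\lambda\delta^0\gamma,\ F^{\lambda\gamma}+\lambda\beta\big).
\]
The pair $(\omega,F)$ is called:
\begin{enumerate}
\item \emph{longitudinally critical}, if $\YM'(\gamma,0)=0$ for all $\gamma$;
\item \emph{transversally critical}, if $\YM'(0,\beta)=0$ for all $\beta$;
\item \emph{totally critical}, if $\YM'(\gamma,\beta)=0$ for all $\gamma$ and $\beta$;
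\item \emph{adapted}, if $-\mu\,\delta^\nabla G$ is a curving of $\omega$.
\end{enumerate}
\end{definition}

\begin{remark}[Well-definedness]
By Corollary \ref{cor:curvings}, these paths stay in $\DD(A;\kk)$. They also reach every pair whose connection agrees with $\omega$ modulo $\operatorname{im}\delta^0$. Total criticality is therefore criticality under the constraint that the cohomology class of $\omega$ is fixed.
\end{remark}

\begin{theorem}\label{thm:ym}
For any $(\omega,F)\in\DD(A;\kk)$, the following statements hold.
\begin{enumerate}
\item The pair is longitudinally critical if and only if $\delta^\nabla F=0$.
\item It is transversally critical if and only if $F+\mu\,\delta^\nabla G\perp\Omega^2_\inv(M;\kk)$.
\item It is totally critical if and only if both of these conditions hold.
\item Suppose the pairing is nondegenerate on $\Omega^2_\inv(M;\kk)$, as it is when both metrics are positive-definite. Then the pair is transversally critical and adapted if and only if $F+\mu\,\delta^\nabla G=0$.
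\end{enumerate}
If $\nabla$ is compatible with the metric on $\kk$, the equations in \textup{(i)} and \textup{(iv)} are respectively equivalent to
\begin{equation}\label{eq:ym}
\dn{\star F}=0\qquad\text{and}\qquad\mu\,\dn{\star G}={\star F}.
\end{equation}
\end{theorem}

The theorem in the introduction is the positive-definite, metric-compatible case of (i) and (iv). Statement (iii) gives the Euler--Lagrange system (YM.I), (YM.II) of \cite{G3}.

\begin{proof}
By Proposition \ref{prop:deformation}, the curving and the curvature 3-form along the path are
\[
F_\lambda=F+\lambda(\dn\gamma+\beta)-\tfrac{\lambda^2}2[\gamma,\gamma],\qquad
G_\lambda=\dn F_\lambda-\lambda[\gamma,F_\lambda].
\]
Their derivatives at $\lambda=0$ are $\dot F=\dn\gamma+\beta$ and, by \eqref{eq:dsquare},
\[
\dot G=\dn\dn\gamma+\dn\beta-[\gamma,F]=\dn\beta.
\]
Using \eqref{eq:adjoint}, we obtain
\[
\tfrac12\YM'(\gamma,\beta)=\ip{F}{\dn\gamma+\beta}+\mu\ip{G}{\dn\beta}
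=\ip{\delta^\nabla F}{\gamma}+\ip{F+\mu\,\delta^\nabla G}{\beta}.
\]
This proves (i)--(iii), as the pairing is nondegenerate on 1-forms.

Since $F$ is a curving, adaptedness means that $F+\mu\,\delta^\nabla G$ is invariant. Under the hypothesis of (iv), a 2-form is both invariant and orthogonal to all invariant 2-forms if and only if it vanishes, so (iv) follows from (ii). Finally, \eqref{eq:ym} follows from \eqref{eq:adjoint} with $\nabla'=\nabla$ and $k=2,3$.
\end{proof}

\begin{remark}[Bianchi identities]
The identities $\delta^0G=0$ and $\dn G=0$, which accompany \eqref{eq:ym} in \cite{G1}, were not needed above. They also follow from Lemma \ref{lem:cartan}, together with $\delta^0F=\Omega^\omega$ and \eqref{eq:dsquare}:
\begin{align*}
\LL_\alpha G&=\dn\LL_\alpha F-[\CC\alpha,F]=\dn\dn\CC\alpha-[\CC\alpha,F]=0,\\
\iota_\alpha G&=\LL_\alpha F-\dn\iota_\alpha F-[v\alpha,F]=\dn\dn v\alpha-[v\alpha,F]=0,\\
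\dn G&=[F,F]=0.
\end{align*}
Taking $\alpha=\xi$ shows that $G$ has values in the centre of $\kk$. Consequently, the second equation in \eqref{eq:ym} always implies the first, because it gives $\dn{\star F}=\mu[{\star G},F]=0$. In \cite{G1}, this implication is noted for flat $\nabla$.
\end{remark}

\section{Related work}\label{sec:related}

The action, the notions of criticality and the theorem are due to Grad \cite{G1,G3}, as are Proposition \ref{prop:deformation} and Corollary \ref{cor:curvings}. The integration by parts in \S\ref{sec:action} is the standard one and is also how his proof ends. Our contribution is the direct route from the axioms to that point.

The formulas of Lemma \ref{lem:cartan} have antecedents too. They repackage part of the coupling equations of \cite[\S5]{FM}, and they are the lowest level of the commutator that Grad computes from those equations in \cite[\S3.2 and \S4.3.3]{G1}. The point made here is that they are the axioms \eqref{c1} and \eqref{c2} themselves with one argument in $\kk$, and that the variational problem needs no more than this. The cochain-map theorem \cite[Theorem 4.13]{G2} and the expansion of the curvature along arbitrary horizontal IM forms are more general results of independent interest, and we do not reprove them.

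The substitution $(\nabla,F)\mapsto(\nabla-[\gamma,\cdot\,],F^\gamma)$ and the invariance of $\dn F$ under it are classical in the extension theory of Lie algebroids; see Mackenzie \cite[Chapter 7]{Ma}. In gauge theory they appear as the field redefinitions of Fischer \cite{Fi}. We used only the first-order form of this invariance, which is \eqref{eq:dsquare}. Curvings of connections on groupoid extensions go back to Laurent-Gengoux, Sti\'enon and Xu \cite{LSX}.

\end{document}
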